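\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\N{{\mathbb N}}
\def\M{{\mathbb M}}
\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\CP{{\mathcal P}}
\def\CF{{\mathcal F}}
\def\eps{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\theenumi}{\alph{enumi}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Conditionings of exit measures]{Short Proofs for Backbones and
Conditionings of $\psi$-super Brownian Exit Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Athreya and Salisbury represented a class of $h$-transforms of super-Brownian
motion, with a general branching mechanism $\psi$, by immigration along a tree
of particles tagged with subsets of $\{1,\dots,n\}$. We give a short proof of
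their theorem. Summing over the tags contained in a given set turns the
first-branch equation of the tree into the log-Laplace equation of the
superprocess, so no moment formula is needed. We also give short proofs of their
limit theorems for the process conditioned to charge $n$ shrinking boundary
balls, using $n$ moments of the L\'evy measure instead of an exponential moment.
Here we assume that the target points are polar. This is automatic in their
setting if $\psi$ has a quadratic term, and we show that it is necessary for
their hitting asymptotics in general.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be super-Brownian motion in $\R^d$ with branching mechanism
\begin{equation}\label{psi}
\psi(\lambda)=a_1\lambda+a_2\lambda^2
+\int_0^\infty[e^{-\lambda r}-1+\lambda r]\,\pi(dr).
\end{equation}
Freezing the mass of $X$ as it leaves a domain $D$ produces a random measure
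$X^D$ on $\partial D$, called the exit measure. Its log-Laplace functional solves
$\frac12\Delta u=\psi(u)$ in $D$.

For $\psi(\lambda)=2\lambda^2$, Salisbury and Verzani \cite{sv1}, \cite{sv2}
conditioned $X^D$ to charge $n$ given parts of the boundary. They identified the
result as a martingale transform, and as a tree of particles (the backbone) along
which mass immigrates. Athreya and Salisbury \cite{as} did the same for general
$\psi$. Their basic result is the backbone representation, Theorem 3.1 of
\cite{as}. Their Theorems 4.1 and 4.2 give the asymptotics of the hitting
probabilities, and of the conditioned law, when the targets are balls shrinking
to points $z_1,\dots,z_n$. We reprove these three theorems, keeping their numbers.

The backbone representation is proved here under the hypotheses of \cite{as}. The
original proof establishes an $n$-fold Palm formula, and matches it with the tree
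by induction on the number of exiting particles, listed in random order. We
condition once on the first branch and add up the resulting equations over all
tags $A\subset B$. The sum is the log-Laplace equation of $X$, and uniqueness
finishes the proof. There is no induction and no moment is computed.

The limit theorems are proved in \cite{as} under an exponential moment condition
on $\pi$. That proof uses an alternating series for the hitting probabilities,
exponential moments of $X^D$, and sharp estimates in the style of Abraham and
Le Gall \cite{al}. We use a union bound and the maximum principle. The barrier is
made from the one-point hitting probability itself, so we never need to know how
fast that probability tends to $0$. Only $n$ moments of $\pi$ are required. This
weakening was proposed in \cite{as}, proved there for Theorem 4.1 with $n=2$, and
left open for $n\ge3$.

One hypothesis has to be added to the limit theorems: the points $z_i$ must be
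polar, in the sense of condition (H) of Section \ref{balls}. It holds
automatically in the setting of \cite{as} when $a_2>0$. When $a_2=0$ it can fail,
and then Theorem 4.1 of \cite{as} is false as printed. So our Theorem
\ref{hitting} covers every case in which that statement is true (see Section
\ref{sharp}). We do not revisit the limiting backbone or the stable limits
discussed at the end of \cite{as}.

Immortal particle representations go back to Evans \cite{ev}. Identifying a
backbone decomposition through a first-branch equation and uniqueness is the
method of Evans and O'Connell \cite{eo} and Engl\"ander and Pinsky \cite{ep}. It
was carried over to general mechanisms by Berestycki, Kyprianou and Murillo-Salas
\cite{bkm} and by Kyprianou, P\'erez and Ren \cite{kpr}. Their backbones have no
tags, and for $n=1$ our proof of Theorem \ref{backbone} is an elliptic version of
their argument. Tagged backbones have instead been treated by moment formulae, in
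\cite{sv1}, \cite{sv2}, \cite{as} and in Salisbury and Sezer \cite{ss}.
Inclusion-exclusion is used in \cite{sv2} and \cite{as} to show that the tree is
well defined. Our observation is that it also reduces the Laplace functional of
the tagged tree to a one-type computation. In Section \ref{points} we retain from
\cite{sv1} and \cite{as} the induction on the set of targets, and the idea of
ignoring the $i$th target when close to $z_i$. No result of those papers is used.

\subsection{Layout of the paper}
Section \ref{prelim} contains a lemma on covers of a finite set, the standard
facts we quote, and the identity that drives the proofs (Lemma \ref{taylor}).
Section \ref{particles} describes the backbone and proves Theorem \ref{backbone}.
In Section \ref{points} we prove the two limit theorems and then examine the
polarity hypothesis.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
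Let $N=\{1,\dots,n\}$, and write $\CP(A)$ for the set of partitions of $A$. A
\emph{family} $f=(f_A)$ consists of numbers or functions indexed by the nonempty
sets $A\subset N$. Put
\[
\hat f_B=\sum_{\emptyset\ne A\subset B}f_A,\qquad
f^C=\sum_{C\subset A\subset N}f_A,\qquad
f^{[j]}_A=\sum_{C_1\cup\dots\cup C_j=A}\ \prod_{i=1}^jf_{C_i}.
\]
The last sum is over ordered $j$-tuples of nonempty sets, which may overlap.

\begin{lemma}\label{covers}
Let $f$ be a family and $j\ge1$.
\begin{enumerate}
\item $f_A=\sum_{B\subset A}(-1)^{|A\setminus B|}\hat f_B$.
\item $\sum_{\emptyset\ne A\subset B}f_A^{[j]}=(\hat f_B)^j$.
\item If $f\ge0$ then
\[
\sum_{\substack{\sigma\in\CP(N)\\|\sigma|=j}}\ \prod_{C\in\sigma}f_C
\ \le\ \frac{f_N^{[j]}}{j!}\ \le
\sum_{\substack{\sigma\in\CP(N)\\|\sigma|\le j}}
\frac{(\hat f_N)^{j-|\sigma|}}{(j-|\sigma|)!}\prod_{C\in\sigma}f^C .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
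Part (a) is M\"obius inversion. For (b), expand the power and sort the tuples by
their union. For the lower bound in (c), keep only the tuples of disjoint sets.
For the upper bound, take a tuple covering $N$ and assign each point to the first
$C_i$ containing it. This gives a partition $\sigma$ and an injection
$\iota:\sigma\to\{1,\dots,j\}$ with $C\subset C_{\iota(C)}$ for all $C\in\sigma$.
For fixed $\sigma$ there are $j!/(j-|\sigma|)!$ injections. For each of them, the
tuples satisfying these inclusions have total weight
$(\hat f_N)^{j-|\sigma|}\prod_{C\in\sigma}f^C$.
\end{proof}

\subsection{Killed and conditioned Brownian motion}
Let $\xi$ be Brownian motion and $\tau$ its exit time from a bounded open set
$O$. For bounded $g\ge0$, set $L_g=\frac12\Delta-g$ and
\[
H^g_Of(x)=E_x\Big(e^{-\int_0^\tau g(\xi_s)ds}f(\xi_\tau)\Big),\quad
U^g_OF(x)=E_x\int_0^\tau e^{-\int_0^tg(\xi_s)ds}F(\xi_t)\,dt .
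\]
We omit $g$ when it is $0$. For bounded Borel $w,f,F$, the resolvent identities
give
\begin{equation}\label{FK}
w=H^g_Of+U^g_OF\quad\Longleftrightarrow\quad w=H_Of+U_O(F-gw).
\end{equation}
Suppose $v>0$ is $C^2$ near $\bar O$, with $L_gv=-F\le0$. Let $E^{g,v}_x$ denote
expectation for the $v$-transform of the $L_g$-process, and $\zeta$ its lifetime
(see \cite{doob}). For bounded $a,f\ge0$,
\begin{equation}\label{doob}
\begin{aligned}
v(x)E^{g,v}_x\Big(e^{-\int_0^\tau a(\xi_s)ds};\ \text{$\xi$ exits $O$ alive}\Big)
&=H_O^{g+a}v(x),\\
v(x)E^{g,v}_x\Big(e^{-\int_0^\zeta a(\xi_s)ds}f(\xi_{\zeta-});\
\text{$\xi$ dies first}\Big)&=U_O^{g+a}(Ff)(x).
\end{aligned}
\end{equation}

\subsection{$\psi$-super Brownian motion}
Throughout, $\psi$ is given by \eqref{psi} with
\begin{equation}\label{cond}
a_1,a_2\ge0,\qquad\int_0^\infty\min(r,r^2)\,\pi(dr)<\infty .
\end{equation}
Then $\psi$ is $C^1$, convex and nondecreasing on $[0,\infty)$. For $j\ge2$ and
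$\lambda>0$ put
\begin{equation}\label{b}
b_j(\lambda)=(-1)^j\psi^{(j)}(\lambda)
=2a_21_{\{j=2\}}+\int_0^\infty r^je^{-\lambda r}\,\pi(dr).
\end{equation}
A \emph{solution} will mean a nonnegative $C^2$ solution of
$\frac12\Delta u=\psi(u)$.

Let $D\subset\R^d$ be a domain, exhausted by bounded smooth domains $D_k$ with
$\bar D_k\subset D_{k+1}$. Write $X^k=X^{D_k}$, and let $\CF_k$ be the
$\sigma$-field of the process up to its exit from $D_k$. Starting points are
always taken in $D_k$. Let $\PP_\mu$ be the law of $X$ started from $\mu$, and
$\N_x$ the excursion measure (see also Remark \ref{bv}). We use the two basic
properties of exit measures, from \cite{dy02}, \cite{dy04}, \cite{dk}.

First, for bounded $O$ and bounded Borel $f\ge0$,
\begin{equation}\label{V}
\PP_\mu\big(e^{-\ip{X^O}{f}}\big)=e^{-\ip{\mu}{V_Of}},\qquad
\N_x\big(1-e^{-\ip{X^O}{f}}\big)=V_Of(x),
\end{equation}
where $w=V_Of$ satisfies the log-Laplace equation
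\begin{equation}\label{loglap}
w=H_Of-U_O\psi(w).
\end{equation}
Second, if $\Phi\ge0$ is $\CF_k$-measurable, $O\supset D_k$, and $Z\ge0$ is a
function of $X^O$ vanishing at the zero measure, then
\begin{equation}\label{markov}
\N_x(\Phi Z)=\N_x\big(\Phi\,\PP_{X^k}(Z)\big).
\end{equation}

Only one bounded $w\ge0$ satisfies \eqref{loglap}. Indeed, the difference $e$ of
two such functions satisfies $e=-U_O(ge)$ for a bounded $g\ge0$, so $e=0$ by
\eqref{FK}. In particular $V_Ou=u$ if $u$ is a solution near $\bar O$. Also,
\eqref{loglap} shows that $V_Of$ is a solution in $O$, with boundary value $f$ at
each regular point where $f$ is continuous.

\subsection{Potentials}\label{potentials}
Let positive solutions $u^A$ in $D$ be given, for $\emptyset\ne A\subset N$. Put
$u^\emptyset=0$ and $u=u^N$. Define a family $v=(v_A)$ by
\begin{equation}\label{vhat}
\hat v_B=u-u^{N\setminus B},\qquad B\subset N.
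\end{equation}
By Lemma \ref{covers}(a), this says that
$v_A=\sum_{N\setminus A\subset B\subset N}(-1)^{|A|+|B|+n+1}u^B$, which is the
definition in \cite{as}. As there, we assume that
\begin{equation}\label{pos}
v_A\ge0\quad\text{for all }A\ne\emptyset .
\end{equation}
For $\lambda>0$ and a family $f\ge0$, set
\[
Q_A(\lambda,f)=\sum_{j\ge2}\frac{b_j(\lambda)}{j!}f_A^{[j]} .
\]

\begin{lemma}\label{taylor}
Assume \eqref{cond} and \eqref{pos}.
\begin{enumerate}
\item If $f\ge0$ and $\hat f_N\le\lambda$, then for all $B\subset N$,
\[
\sum_{\emptyset\ne A\subset B}Q_A(\lambda,f)
=\psi(\lambda-\hat f_B)-\psi(\lambda)+\psi'(\lambda)\hat f_B .
\]
\item $L_{\psi'(u)}v_A=-Q_A(u,v)$ for all $A\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $s=\hat f_B$. By Lemma \ref{covers}(b) and Tonelli's theorem, the left
side is
\[
\sum_{j\ge2}\frac{b_j(\lambda)}{j!}s^j
=a_2s^2+\int_0^\infty e^{-\lambda r}(e^{sr}-1-sr)\,\pi(dr).
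\]
By \eqref{psi}, so is the right side.

(b) By \eqref{vhat},
$L_{\psi'(u)}\hat v_B=\psi(u)-\psi(u-\hat v_B)-\psi'(u)\hat v_B$. So by (a), the
two sides of (b) have the same sum over $A\subset B$, for every $B$. Apply Lemma
\ref{covers}(a).
\end{proof}

Thus each $v_A$ is $L_{\psi'(u)}$-superharmonic, and so is either positive or
identically $0$.

\section{The backbone representation}\label{particles}

Assume $v_N>0$, and define
\begin{equation}\label{M}
\breve M_k=\sum_{A\subset N}(-1)^{|A|}e^{-\ip{X^k}{u^A}}
=e^{-\ip{X^k}{u}}\sum_{j\ge1}\frac{f_N^{[j]}}{j!},
\qquad f_A=\ip{X^k}{v_A}.
\end{equation}
To see that the two expressions agree, replace $f_N^{[j]}$ by $f_A^{[j]}$ and sum
over $A\subset B$. By Lemma \ref{covers}(b) the result is
$e^{-\ip{X^k}{u^{N\setminus B}}}-e^{-\ip{X^k}{u}}$, and Lemma \ref{covers}(a)
applies. In particular $\breve M_k\ge0$. Since $V_{D_k}u^A=u^A$, \eqref{V} and
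\eqref{markov} show that $\breve M_k$ is a martingale with
$\N_x(\breve M_k)=v_N(x)$. The $h$-transform to be represented is
\[
\breve\M_x(\Phi)=\frac1{v_N(x)}\N_x(\Phi\breve M_k),
\qquad\text{$\Phi$ being $\CF_k$-measurable.}
\]

We recall the particle system of \cite{as}, and record the Laplace functional of
each ingredient. Fix $k$ and a bounded Borel $\phi\ge0$, and put
\[
W=V_{D_k}(\phi+u)\ge u .
\]

\medskip\noindent{\bf Evolution of mass:}
Let $\tilde\N_y(\Phi)=\N_y(\Phi e^{-\ip{X^k}{u}})$. By \eqref{V},
\[
\tilde\N_y(1-e^{-\ip{X^k}{\phi}})=(W-u)(y),
\]
which is the log-Laplace functional for the mechanism $\psi(u+\cdot)-\psi(u)$. A
mass $r$ created at $y$ evolves as a Poisson collection of excursions with
intensity $r\tilde\N_y$. Its exit measure from $D_k$ therefore has Laplace
functional $e^{-r(W-u)(y)}$ at $\phi$.

\medskip\noindent{\bf The backbone:}
A particle with tag $A$ moves as the $v_A$-transform of the
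$L_{\psi'(u)}$-process. If it dies at $y$, it is replaced there by $j\ge2$
independent particles with tags $C_1,\dots,C_j$, where $C_1\cup\dots\cup C_j=A$,
with probability
\begin{equation}\label{offspring}
\frac{b_j(u(y))}{j!\,Q_A(u,v)(y)}\prod_{i=1}^jv_{C_i}(y).
\end{equation}
Tags $C$ with $v_C\equiv0$ never arise. Let $\Upsilon^k$ be the tree obtained by
stopping each line of descent when it exits $D_k$.

\medskip\noindent{\bf Immigration at nodes:}
When $j$ particles are born at $y$, a random mass is created there, with law
\[
\big[2a_21_{\{j=2\}}\delta_0(dr)+r^je^{-ru(y)}\pi(dr)\big]\big/\,b_j(u(y)).
\]
By \eqref{b}, it contributes the factor $b_j(W(y))/b_j(u(y))$ to the Laplace
functional.

\medskip\noindent{\bf Immigration along branches:}
Along each path, mass is created by a subordinator whose Laplace exponent at $y$
is $\psi'(u(y)+\lambda)-\psi'(u(y))$. Taking $\lambda=(W-u)(y)$, we see that a
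path $\xi$ run for time $t$ contributes the factor
$\exp\big(-\int_0^t[\psi'(W)-\psi'(u)](\xi_s)\,ds\big)$.

\medskip
Given the tree, all these contributions are independent. Let $Y^k$ be the total
exit measure from $D_k$ of the mass created along $\Upsilon^k$. Write
$\breve\N^A_x$ for the law of the system started from one particle at $x$ with
tag $A$, and put $\breve\N_x=\breve\N^N_x$.

\begin{theorem}\label{backbone}
Assume \eqref{cond} and \eqref{pos}. Then $\Upsilon^k$ is $\breve\N_x$-almost
surely finite, and for every Borel $\phi\ge0$,
\[
\breve\M_x\big(e^{-\ip{X^k}{\phi}}\big)
=\breve\N_x\big(e^{-\ip{Y^k}{\phi}}\big).
\]
\end{theorem}

\begin{proof}
By monotone convergence we may take $\phi$ bounded. We omit the subscript $D_k$
from $H$, $U$ and $V$. Define
\[
w_A(x)=v_A(x)\,\breve\N_x^A\big(e^{-\ip{Y^k}{\phi}};\ \Upsilon^k\text{ is finite}\big),
\]
with $w_A=0$ if $v_A\equiv0$. Then $0\le w_A\le v_A$, so $\hat w_N\le u\le W$.

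Suppose the first particle dies at $y\in D_k$. The tree is finite exactly when
the subtrees of all its children are. So by \eqref{offspring}, the node and the
subtrees together contribute the factor
\[
\sum_{j\ge2}\ \sum_{C_1\cup\dots\cup C_j=A}
\frac{b_j(u)\prod_iv_{C_i}}{j!\,Q_A(u,v)}\cdot\frac{b_j(W)}{b_j(u)}
\cdot\prod_i\frac{w_{C_i}}{v_{C_i}}
=\frac{Q_A(W,w)}{Q_A(u,v)},
\]
evaluated at $y$. (Terms of probability $0$ are omitted. They vanish in
$Q_A(W,w)$ too, as $b_j(W)\le b_j(u)$ and $w\le v$.) Put $q=\psi'(W)$. Using
Lemma \ref{taylor}(b) and \eqref{doob}, with $g=\psi'(u)$ and $a=q-g$, we get
\begin{equation}\label{firstbranch}
w_A=H^qv_A+U^qQ_A(W,w).
\end{equation}
This also holds if $v_A\equiv0$, since then $Q_A(W,w)\le Q_A(u,v)=0$.

Sum \eqref{firstbranch} over $A\subset B$. By Lemma \ref{taylor}(a) and
\eqref{FK},
\[
\hat w_B=H\hat v_B+U\big(\psi(W-\hat w_B)-\psi(W)\big).
\]
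Subtracting this from $W=H(\phi+u)-U\psi(W)$, and using \eqref{vhat}, gives
\[
W-\hat w_B=H(\phi+u^{N\setminus B})-U\psi(W-\hat w_B).
\]
This is \eqref{loglap}, so by uniqueness
$W-\hat w_B=V(\phi+u^{N\setminus B})$. Now Lemma \ref{covers}(a) and \eqref{V}
give
\begin{equation}\label{answer}
w_N(x)=-\sum_{C\subset N}(-1)^{|C|}V(\phi+u^C)(x)
=\N_x\big(e^{-\ip{X^k}{\phi}}\breve M_k\big).
\end{equation}
For $\phi=0$ this reads $w_N=v_N$, so $\Upsilon^k$ is almost surely finite.
Dividing \eqref{answer} by $v_N(x)$ completes the proof.
\end{proof}

\begin{remark}\label{bv}\rm
If $\psi'(\infty)<\infty$ then exit measures have a deterministic part. The
excursion measure in \eqref{V} must then be read as
$\lim_{\gamma\downarrow0}\gamma^{-1}\PP_{\gamma\delta_x}$, and created mass simply
evolves with the mechanism $\psi(u+\cdot)-\psi(u)$. The proof is unchanged, since
it uses the superprocess only through $V$. Hypothesis (H) below excludes this case.
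\end{remark}

\section{Conditioning on $n$ boundary points}\label{points}

\subsection{Hitting small balls}\label{balls}
From now on $a_1=0$, and $D$ is a bounded Lipschitz domain in $\R^d$, $d\ge3$.
This includes the case considered in \cite{as}, where $D$ is $C^2$ and $d\ge4$.
Write $U=U_D$. Fix $x\in D$ and distinct points $z_1,\dots,z_n\in\partial D$, and
choose $\delta_0$ so that the balls $\bar B(z_i,\delta_0)$ are disjoint. For
$\eps<\delta_0$ let $\Delta^i_\eps=B(z_i,\eps)\cap\partial D$, let $E_i$ be the
event $\{X^D(\Delta^i_\eps)>0\}$, and set
\[
u^A_\eps(y)=\N_y\Big(\bigcup_{i\in A}E_i\Big),\qquad
v^A_\eps(y)=\N_y\Big(\bigcap_{i\in A}E_i\Big).
\]
We write $v^i_\eps$ for $v_\eps^{\{i\}}$, and usually suppress $\eps$. Put
\[
\Lambda(r)=\N_0(X^{B(0,r)}\ne0)=\lim_{M\to\infty}V_{B(0,r)}M(0).
\]
Our hypotheses are
\begin{equation}\tag{A2}
\int_1^\infty r^n\,\pi(dr)<\infty,
\end{equation}
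\begin{equation}\tag{H}
\Lambda(r)<\infty\ \text{ for all }r>0,\quad\text{and}\quad
\lim_{\eps\to0}v^i_\eps(x)=0\ \text{ for all }i\in N.
\end{equation}
Condition (A2) is weaker than the exponential moment condition (A1) of \cite{as}.
It makes $m_j=b_j(0)$ finite for $2\le j\le n$, and (H) forces $\psi\not\equiv0$,
so that $m_2>0$.

The next lemma is standard, and we include its proof for completeness. It uses
the comparison principle: on a bounded open set, a solution lies below any
supersolution that dominates it at the boundary. (Their difference is subharmonic
wherever the solution is the larger.)

\begin{lemma}\label{basic}
Suppose $\Lambda(r)<\infty$ for all $r>0$.
\begin{enumerate}
\item Let $\Gamma\ne\emptyset$ be relatively open in $\partial D$. Then
$g(y)=\N_y(X^D(\Gamma)>0)$ is a positive solution in $D$, vanishing continuously
on $\partial D\setminus\bar\Gamma$. Moreover $g(y)\le\Lambda(r)$ if
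$\operatorname{dist}(y,\Gamma)>r$.
\item Under {\rm (H)}, $v^i_\eps\to0$ uniformly on $D\setminus B(z_i,\delta)$,
for each $\delta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The positive solutions $g_M=V_D(M1_\Gamma)$ increase to $g$, and vanish on
$\partial D\setminus\bar\Gamma$. If $\operatorname{dist}(y,\Gamma)>r$, comparison
on $D\cap B(y,r)$ gives $g_M\le V_{B(y,r)}M$, so $g(y)\le\Lambda(r)$. Thus $g$ is
locally bounded, and passing to the limit in \eqref{loglap} on balls shows that it
is a solution. Near $z\in\partial D\setminus\bar\Gamma$ the $g_M$ are subharmonic
and uniformly bounded. For small $r$ they therefore lie below a fixed multiple of
the harmonic measure of $D\cap\partial B(z,r)$ in $D\cap B(z,r)$, which tends to
$0$ at $z$.

(b) The $v^i_\eps$ decrease to a solution that vanishes at $x$, and hence
everywhere by the strong maximum principle. Apply Dini's theorem on
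$\bar D\setminus B(z_i,\delta)$.
\end{proof}

So Section \ref{potentials} applies to the $u^A$. By \eqref{vhat}, $v_A(y)$ is
the $\N_y$-measure of the event that $\{i:E_i\text{ occurs}\}=A$. Thus \eqref{pos}
holds, $v^C=\sum_{A\supset C}v_A$ in agreement with our earlier notation, and
$v_N=v^N$.

We need two classical facts of linear potential theory in Lipschitz domains. Let
$K_x(\cdot,z)$ be the Martin kernel, normalized to equal $1$ at $x$. It is
continuous on $\bar D\setminus\{z\}$ and vanishes on $\partial D\setminus\{z\}$.

\begin{itemize}
\item[(P1)] There is a $\kappa<\infty$ such that $Uh\le\kappa h$ for every
superharmonic $h\ge0$ on $D$.
\item[(P2)] Let $z\in\partial D$ and $r_\eps\to0$. Suppose $h_\eps>0$ is harmonic
on $D\setminus\bar B(z,r_\eps)$ and vanishes continuously on
$\partial D\setminus\bar B(z,r_\eps)$. Then $h_\eps/h_\eps(x)\to K_x(\cdot,z)$
uniformly on $D\setminus B(z,\delta)$, for each $\delta>0$.
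\end{itemize}

Fact (P1) is Cranston's bound on conditioned lifetimes \cite{cr}. It also follows
by integrating the 3G inequality of \cite{cfz}, since $h$ is an increasing limit
of potentials. Fact (P2) is the uniqueness of kernel functions, due to Hunt and
Wheeden \cite{hw}, together with the compactness given by the Harnack and Carleson
inequalities (see Chapter III of \cite{bass}).

\subsection{Asymptotics}
Put $K^{\{i\}}=K_x(\cdot,z_i)$, and for $|A|\ge2$ define recursively
\[
K^A=\sum_{\sigma\in\CP(A),\,|\sigma|\ge2}m_{|\sigma|}\,
U\Big(\prod_{C\in\sigma}K^C\Big).
\]
Write $\alpha_A=\prod_{i\in A}v^i_\eps(x)$ and $\bar v^A=v^A_\eps/\alpha_A$.

\begin{theorem}\label{hitting}
Assume {\rm (A2)} and {\rm (H)}. For $\emptyset\ne A\subset N$ and $y\in D$,
\[
\lim_{\eps\to0}\frac{v^A_\eps(y)}{\prod_{i\in A}v^i_\eps(x)}=K^A(y)<\infty .
\]
\end{theorem}

The proof rests on two lemmas. The first is a union bound.

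\begin{lemma}\label{source}
Assume {\rm (A2)} and {\rm (H)}, and let $n\ge2$. With sums taken over
$\sigma\in\CP(N)$ with $|\sigma|\ge2$,
\begin{align}
-\tfrac12\Delta v^N&\le S:=\sum_\sigma m_{|\sigma|}\prod_{C\in\sigma}v^C
&&\text{on }D,\label{upper}\\
v^N&\ge U_{D_k}^{\psi'(u)}\Big(\sum_\sigma b_{|\sigma|}(u)\prod_{C\in\sigma}v_C\Big)
&&\text{on }D_k.\label{lower}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{taylor}(b), $-\frac12\Delta v^N=Q_N(u,v)-\psi'(u)v^N$. Insert the
upper bound of Lemma \ref{covers}(c) into $Q_N(u,v)$, noting that $\hat v_N=u$. By
\eqref{b}, a partition with $l$ blocks gets the coefficient
\[
\sum_{j\ge\max(2,l)}\frac{b_j(u)\,u^{j-l}}{(j-l)!}=
\begin{cases}\psi'(u),&l=1,\\ m_l,&l\ge2.\end{cases}
\]
The term with $l=1$ cancels $\psi'(u)v^N$, which proves \eqref{upper}. The same
equation and It\^o's formula give $v^N\ge U_{D_k}^{\psi'(u)}Q_N(u,v)$. The lower
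bound of Lemma \ref{covers}(c) then gives \eqref{lower}.
\end{proof}

The second lemma says that $v^i$, truncated at a low level, is nearly
superharmonic. Note that $\psi(\lambda)/\lambda\to0$ as $\lambda\to0$, because
$a_1=0$.

\begin{lemma}\label{barrier}
Assume {\rm (H)}. Fix $\lambda>0$ with
$\theta:=\kappa\psi(\lambda)/\lambda\le\frac12$, and put
\[
h_i=\min(v^i,\lambda)+U\big(\psi(v^i)1_{\{v^i<\lambda\}}\big).
\]
Then $h_i$ is continuous and superharmonic on $D$, and
\begin{equation}\label{sandwich}
(1-\theta)h_i\le\min(v^i,\lambda)\le h_i .
\end{equation}
As $\eps\to0$, $h_i/h_i(x)\to K^{\{i\}}$ uniformly on $D\setminus B(z_i,\delta)$,
for each $\delta>0$.
\end{lemma}

\begin{proof}
The potential of a bounded function is continuous and vanishes on $\partial D$.
On the open set $\{v^i<\lambda\}$, $h_i$ is harmonic. At any other point,
$\min(v^i,\lambda)$ attains its maximum, so both summands satisfy the super-mean
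value inequality there. Hence $h_i$ is superharmonic. By convexity,
$\psi(v^i)1_{\{v^i<\lambda\}}\le h_i\,\psi(\lambda)/\lambda$. So by (P1) the
second summand is at most $\theta h_i$, which is \eqref{sandwich}. By Lemma
\ref{basic}, the set $\{v^i\ge\lambda\}$ shrinks to $z_i$ and $h_i$ vanishes on
$\partial D\setminus\bar B(z_i,\eps)$. Thus (P2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hitting}]
For small $\eps$ we have $v^i<\lambda$ at both $x$ and $y$. By \eqref{sandwich},
$v^i(y)/v^i(x)$ is then within a factor $(1-\theta)^{\pm1}$ of $h_i(y)/h_i(x)$.
Letting $\eps\to0$ and then $\lambda\to0$ settles the case $|A|=1$.

Now fix $\lambda$, and put $g_i=h_i/v^i(x)$. For small $\eps$ we have
$g_i\le2h_i/h_i(x)$. Since $K^{\{j\}}$ vanishes at $z_i$ for $j\ne i$, Lemma
\ref{barrier} has two consequences.
\begin{itemize}
\item[(i)] For each $\delta$, $g_i$ is bounded on $D\setminus B(z_i,\delta)$,
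uniformly in small $\eps$.
\item[(ii)] For each $\omega\in(0,1)$ there is a $\delta<\delta_0$ such that, for
small $\eps$ and all $j\ne i$, we have $g_j\le\omega$ on $D\cap B(z_i,\delta)$.
\end{itemize}
We prove the theorem by induction on $|A|$, together with the bound
\begin{equation}\label{IH}
\bar v^A\le c\sum_{i\in A}g_i\quad\text{on}\quad
O_A=\{v^i<\lambda\text{ for all }i\in A\},\quad\text{for small }\eps .
\end{equation}
For $|A|=1$ this follows from \eqref{sandwich}. In the inductive step we may
discard the points outside $A$. So take $A=N$ and $n\ge2$, and assume both claims
for proper subsets.

Choose $\omega$ and $\delta$ as in (ii), and take $\eps$ so small that
$\{v^i\ge\lambda\}\subset B(z_i,\delta)$ for each $i$. Put
\[
g=\sum_{i\in N}g_i,\qquad O=O_N,\qquad
D^\delta=D\setminus\bigcup_iB(z_i,\delta)\subset O,\qquad \bar S=S/\alpha_N .
\]
Constants $c$ may change from line to line, but do not depend on $\eps$, $\omega$
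or $\delta$.

\smallskip\noindent{\bf Step 1: near the targets.}
By \eqref{IH} and (ii), $\bar v^C\le c\omega$ on $D\cap B(z_i,\delta)$ whenever
$i\notin C$. Each product in $\bar S$ has at least one such factor, and its
remaining factor, the one with $i\in C$, is at most $cg$ on $O$. Hence
\begin{equation}\label{near1}
\bar S\le c\omega g\quad\text{on }O\setminus D^\delta .
\end{equation}
At a point of $D\setminus O$ we have $v^i\ge\lambda$ for some $i$. That point lies
in $B(z_i,\delta)$, and $g_i\ge\lambda/v^i(x)$ there. As
$v^N\le v^{N\setminus\{i\}}$, it follows that
\begin{equation}\label{near2}
\bar v^N\le\bar v^{N\setminus\{i\}}/v^i(x)\le c\omega g
\quad\text{on }D\setminus O .
\end{equation}

\smallskip\noindent{\bf Step 2: the upper bound.}
For fixed $\eps$, $\bar S$ is bounded on $O$. Consider the continuous function
$\bar v^N-c\omega g-U(\bar S1_O)$, with $c$ as in \eqref{near2}. It is subharmonic
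on $O$ by \eqref{upper}, and nonpositive on $D\setminus O$ by \eqref{near2}. Its
upper limit at $\partial D$ is also nonpositive, because $v^N\le\min(v^1,v^2)$ and
one of $v^1,v^2$ vanishes at each boundary point. By the maximum principle it is
nonpositive on $D$. Using \eqref{near1} and (P1), we obtain
\begin{equation}\label{main}
\bar v^N\le c\omega g+U(\bar S1_{D^\delta})\quad\text{on }D .
\end{equation}
On $D^\delta$, each factor $\bar v^C$ in $\bar S$ is at most $cg$, and is bounded
uniformly in $\eps$ by (i). So $\bar S\le c_\delta g$ there. Taking
$\omega=\frac12$ and using (P1) again proves \eqref{IH} for $A=N$. Moreover, by
induction and bounded convergence in \eqref{main},
\[
\limsup_{\eps\to0}\bar v^N(y)\le c\omega\sum_iK^{\{i\}}(y)+K^N(y).
\]
Let $\omega\to0$ to get $\limsup\bar v^N(y)\le K^N(y)$.

\smallskip\noindent{\bf Step 3: the lower bound.}
Let $C$ be a nonempty proper subset of $N$. Then
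$0\le v^C-v_C\le\sum_{i\notin C}v^{C\cup\{i\}}$. By \eqref{IH}, which is now known
for all subsets, the right side is $o(\alpha_C)$ at each point of $D$. So
\begin{equation}\label{exact}
v_C/\alpha_C\to K^C\quad\text{pointwise on }D.
\end{equation}
Also $u\le\sum_iv^i\to0$ uniformly on $D_k$, so $\psi'(u)\to0$ and
$b_j(u)\to m_j$ there. Divide \eqref{lower} by $\alpha_N$, apply Fatou's lemma,
and let $k\to\infty$. This gives $\liminf\bar v^N(y)\ge K^N(y)$. Finally,
$K^N(y)<\infty$ by \eqref{IH} and (i).
\end{proof}

\begin{theorem}\label{limit}
Assume {\rm (A2)} and {\rm (H)}, and put
$M^N_k=\sum_{\sigma\in\CP(N)}\prod_{C\in\sigma}\ip{X^k}{K^C}$. For $y\in D_k$ and
bounded $\CF_k$-measurable $\Phi$,
\[
\lim_{\eps\to0}\N_y\Big(\Phi\ \Big|\ \prod_{i=1}^nX^D(\Delta^i_\eps)>0\Big)
=\frac1{K^N(y)}\N_y(\Phi M^N_k).
\]
The convergence is uniform over $|\Phi|\le1$.
\end{theorem}

\begin{proof}
By \eqref{V} and inclusion-exclusion,
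$\PP_\mu(\bigcap_iE_i)=\sum_{A\subset N}(-1)^{|A|}e^{-\ip{\mu}{u^A}}$. So by
\eqref{markov} the conditional expectation equals
$\N_y(\Phi\breve M_k)/v^N(y)$. In view of Theorem \ref{hitting}, it suffices to
show that $\breve M_k/\alpha_N\to M^N_k$ in $L^1(\N_y)$.

By \eqref{M} and Lemma \ref{covers}(c),
\[
e^{-\ip{X^k}{u}}\sum_{\sigma\in\CP(N)}\prod_{C\in\sigma}\ip{X^k}{v_C/\alpha_C}
\ \le\ \frac{\breve M_k}{\alpha_N}\ \le
\sum_{\sigma\in\CP(N)}\prod_{C\in\sigma}\ip{X^k}{\bar v^C}.
\]
On $\partial D_k$ we have $u\to0$ uniformly. There $v_C/\alpha_C$ and $\bar v^C$
converge boundedly to $K^C$, by Theorem \ref{hitting}, \eqref{IH} and
\eqref{exact}. Hence $\breve M_k/\alpha_N\to M^N_k$ almost everywhere. Since
$\N_y(\breve M_k/\alpha_N)=\bar v^N(y)$, Fatou's lemma gives
$\N_y(M^N_k)\le K^N(y)<\infty$. Each $K^C$ is positive and superharmonic, hence
bounded away from $0$ on $\partial D_k$. So the upper bound above is at most
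$cM^N_k$ for small $\eps$, and dominated convergence applies.
\end{proof}

\subsection{The polarity hypothesis}\label{sharp}
It remains to compare (H) with the hypotheses of \cite{as}. Nothing in this
subsection is needed for the proofs above.

\begin{lemma}\label{H}
Assume \eqref{cond} and $a_1=0$.
\begin{enumerate}
\item If $a_2>0$, $D$ is $C^2$ and $d\ge4$, then {\rm (H)} holds.
\item Suppose that, for each $i$, $v^i_\eps$ is finite on $D$ for small $\eps$ and
$v^i_\eps/v^i_\eps(x)\to K_x(\cdot,z_i)$ pointwise. Then {\rm (H)} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $(2d+12)a_2^{-1}r^2(r^2-|y|^2)^{-2}$ is a supersolution in
$B(0,r)$ that is infinite on the boundary. So $\Lambda(r)\le cr^{-2}$. Let
$B(p,R)$ be an exterior ball touching $\partial D$ at $z_i$, and let $p_\eps$ be
the point of the segment $[z_i,p]$ at distance $\eps<R$ from $z_i$. The function
\[
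h(y)=\big(|y-p|^2-|p_\eps-p|^2\big)\big/\,|y-p_\eps|^d
\]
is positive and harmonic near $\bar D$, and $h(x)\le c$. On
$D\cap\partial B(z_i,3\eps)$ we have $h\ge R\eps/(4\eps)^d$, while
$v^i_\eps\le\Lambda(\eps)$ by Lemma \ref{basic}(a). The maximum principle on
$D\setminus\bar B(z_i,3\eps)$ gives
$v^i_\eps(x)\le c\eps^{d-1}\Lambda(\eps)\le c\eps^{d-3}\to0$.

(b) Fix $\eps$ with $v^i_\eps$ finite. For small $r$ we can choose $y\in D$ near
$z_i$ so that the closure of $B=B(y,r)$ lies in $B(z_i,\eps)$, and $\partial B$
contains an open cap disjoint from $\bar D$. Let $f\not\equiv0$ be continuous on
$\partial B$ and supported in that cap, with $0\le f\le1$. Comparison on $D\cap B$
gives $V_B(Mf)\le V_D(M1_{\Delta^i_\eps})\le v^i_\eps$ for all $M$. So
$\N_y(\ip{X^B}{f}>0)<\infty$. Finitely many rotations of $\{f>0\}$ cover
$\partial B$, so $\Lambda(r)<\infty$. By comparison, $\Lambda$ is nonincreasing,
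and is therefore finite everywhere.

The $v^i_\eps$ thus decrease to a solution $v_0$. If $v_0(x)>0$, then
$v^i_\eps/v^i_\eps(x)$ converges to $v_0/v_0(x)$. This function is not harmonic,
since $\psi(v_0(x))>0$. So $v_0(x)=0$.
\end{proof}

The following example uses the tempered stable mechanisms of \cite{as}. The
exponent $2/(d-1)$ is the critical one of Gmira and V\'eron \cite{gv}.

\begin{example}\rm
Let $a_1=a_2=0$ and $\pi(dr)=r^{-2-\beta}e^{-\gamma r}dr$, with $\gamma>0$,
$d\ge4$ and $0<\beta<2/(d-1)$. Then $\pi$ has an exponential moment, and
$\psi(\lambda)\le c\lambda^{1+\beta}$. Let $D$ be the unit ball and $x=0$. Near
$z\in\partial D$ we have $K_0(y,z)\le2|y-z|^{1-d}$, and the Green function with
pole $0$ is at most $c|y-z|$. Since $(d-1)\beta<2$, the integral
$I=U\big(K_0(\cdot,z)^{1+\beta}\big)(0)$ is finite. By symmetry it does not depend
on $z$.

Let $f$ be the multiple of $1_{\Delta^i_\eps}$ with $H_Df(0)=t$. Then $H_Df/t$ is
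an average of Martin kernels. By \eqref{loglap} and Jensen's inequality,
\[
v^i_\eps(0)\ge V_Df(0)\ge t-U\psi(H_Df)(0)\ge t-cIt^{1+\beta}.
\]
For small $t$ this is a positive bound independent of $\eps$, so (H) fails.
\end{example}

By Lemma \ref{H}(b), the conclusion of Theorem 4.1 of \cite{as} fails in this
example, although its stated hypotheses hold. The step of \cite{as} that breaks
down is the bound $v^i_\eps\le c\operatorname{dist}(\cdot,\partial D)^{-2}$ in the
proof of Lemma 4.2 there, which is an estimate for mechanisms of quadratic growth.
Theorem 4.2 of \cite{as} is deduced from Theorem 4.1, and we make no claim about
it when (H) fails.

\end{document}
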